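\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}

\begin{document}

\title[Rotational beta expansion and growing balls]
{Invariant measure of rotational beta expansion: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Akiyama and Caalim asserts that, under a covering condition,
a similitude of $\R^m$ of ratio at least $m+1$, reduced modulo a lattice, has a
unique absolutely continuous invariant probability measure, equivalent to
Lebesgue measure. We show by an explicit example that this is false as stated.
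We then give a short, self-contained proof under a corrected covering
condition, which is also necessary. The bound $m+1$ is unchanged. For
rectangular fundamental domains, among others, we prove the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\beta>1$ and $M\in O(m)$, and put $A=\beta M$. A basis
$\eta_1,\dots,\eta_m$ of $\R^m$ and a point $\xi\in\R^m$ determine a lattice and a
fundamental domain,
$$
\L=\sum_{i=1}^m \Z\eta_i,\qquad \X=\xi+\sum_{i=1}^m [0,1)\eta_i .
$$
The {\it rotational beta transformation} $T:\X\to\X$ sends $z$ to the only point
of $\X\cap(Az+\L)$. The lattice vectors $d_n=AT^{n-1}(z)-T^n(z)$ are the
{\it digits} of $z$, and $z=\sum_{n\ge1}A^{-n}d_n$. We write $\lambda$ for Lebesgue
measure, and ACIM for a $T$-invariant probability measure which is absolutely
continuous with respect to $\lambda$.

For $x\mapsto\beta x \bmod 1$ on $[0,1)$, the ACIM was found by R\'enyi
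\cite{Renyi} and computed by Parry \cite{Parry}. It is unique and equivalent to
$\lambda$. In higher dimensions, existence follows from the theory of piecewise
expanding maps \cite{GB,Saussol,Tsujii}, but uniqueness and equivalence can both
fail. Akiyama and Caalim gave sufficient conditions for planar rotations in
\cite{AC1}, and turned to arbitrary $m$ in \cite{AC2}.

Let $w=w(\X)$ be the {\it width} of $\X$, the least distance between two parallel
hyperplanes enclosing it. Let $r(P)=\sup_{x\in\R^m}\operatorname{dist}(x,P)$ be the
{\it covering radius} of $P\subset\R^m$. The hypothesis of \cite{AC2} is
\begin{itemize}
\item[(S)] Each $z\in\X$ satisfies $2r(T^{-n}(z)+\L)\le\beta w$ for some $n$.
\end{itemize}
The main result, \cite[Theorem 1.1]{AC2}, says that (S) and $\beta\ge m+1$ imply
that $T$ has a unique ACIM, equivalent to $\lambda$ on $\X$. (We follow the
statements and numbering of the arXiv version.) This cannot be proved as it
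stands, for the following reason.

\begin{theorem}\label{Counter}
Let $m=2$. For every $\beta\ge3$ there is a rotational beta transformation
satisfying {\rm (S)} whose invariant probability measures all vanish on a
certain open annulus in $\X$. In particular none of them is equivalent to
Lebesgue measure.
\end{theorem}

Products give counterexamples for every $m>2$ (Remark \ref{Product}). What has to
be changed is the constant in (S). Put
$$
P_n(z)=\bigcup_{k=0}^n T^{-k}(z)+\L
$$
and consider the property
\begin{itemize}
\item[(S$'$)] Almost every $z\in\X$ satisfies
$2r(P_n(z))\le \dfrac{\beta w}{m+1}$ for some $n$.
\end{itemize}
Our main purpose is to give a simple proof of the corrected theorem.

\begin{theorem}\label{Main}
Let $\beta\ge m+1$. If {\rm (S$'$)} holds, then $T$ has exactly one ACIM, and it is
equivalent to Lebesgue measure on $\X$. Conversely, this conclusion implies
{\rm (S$'$)}.
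\end{theorem}

\begin{rem}\label{Gap}
In \cite[\S5]{AC2}, property (S) serves to ensure that a ball avoiding
$T^{-n}(z)+\L$ does not cross two parallel hyperplanes of the tiling $\X+\L$.
This inference is the faulty step (see Remark \ref{Where}). It is valid if
$\beta w$ is replaced by $w$ in (S), and that condition implies (S$'$) because
$\beta\ge m+1$. Moreover, by its converse part, Theorem \ref{Main} applies to every
map for which the hypotheses and the conclusion of \cite[Theorem 1.1]{AC2} are
both true.
\end{rem}

If $\X$ is not too skew, (S) needs no correction. Let $u_i$ be a unit vector
orthogonal to all $\eta_j$ with $j\ne i$, and let $v_1,\dots,v_m$ be the basis dual
to $u_1,\dots,u_m$. Define
$$
\sigma=\max_{\varepsilon_i=\pm1}\Big\|\sum_{i=1}^m\varepsilon_iu_i\Big\|,
\qquad
\tau=\max_{\varepsilon_i=\pm1}\Big\|\sum_{i=1}^m\varepsilon_iv_i\Big\|.
$$

\begin{theorem}\label{Angle}
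Let $\beta\ge m+1$ and let {\rm (S)} hold. If also $\beta>1+\tau$, then $T$ has
exactly one ACIM, and it is equivalent to Lebesgue measure on $\X$.
\end{theorem}

For a rectangular box $\tau=\sqrt m$, so the extra inequality is automatic when
$m\ge2$. For $m=1$ and $\beta\ge2$, property (S$'$) holds with $n=0$. Thus the
original statement is true for boxes in all dimensions. A condition on the angle
already appears in the planar result \cite[Theorem 1.1]{AC1}, which is not
affected by our example. We do not decide whether (S) and $\beta\ge m+1$ imply
uniqueness alone, nor how far the constant in (S$'$) can be raised.

The argument of \cite{AC2} first reduces the problem to the density of backward
orbits, using Saussol's regularity theory for invariant densities as in
\cite{AC1}. It then shrinks the holes in these orbits by Bang's plank theorem,
and treats $\beta=m+1$ by analysing the case of equality. We instead let a ball
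grow inside a forward invariant set, as is done with intervals in dimension one
(cf.\ \cite{LiYorke}). One choice of signs replaces the plank theorem, and the
strict triangle inequality $\sigma<m$ for $m\ge2$ replaces the case of equality.
An estimate of surface areas, with the same constant $1+\sigma$, replaces the
regularity theory. The only outside results needed are Lebesgue's density theorem,
the Kolmogorov--Riesz compactness criterion and the ergodic theorem.

The ideas behind our two lemmas are known. The choice of signs is the easiest
case of the lemma on which Bang's proof \cite{Bang} rests; see \cite{Verreault}
for its simplifications by Fenchel and Bogn\'ar, and \cite[\S2]{BP} for the
farthest point form. The area estimate is a polyhedral version of the
Lasota--Yorke inequality \cite{LY,GB} and of Chernov's growth lemma
\cite{Chernov,Eslami}. Magnifying a density point to obtain a ball is a standard
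device, used for example in \cite{ABV}.

\section{Proof of Theorem \ref{Counter}}

We begin with the example, which is independent of the later sections. It is a
thin rhombus turned through a right angle. Throughout the paper $B(x,R)$ is the
open ball of center $x$ and radius $R>0$.

Put $a=\beta+\sqrt{\beta^2-5/2}>5$ and $b=(a^2-1)/(2a)$, so that
$$
a\beta=\frac{a^2}2+\frac54,\qquad ab=\frac{a^2}2-\frac12 .
$$
Take
$$
\eta_1=(a,1),\quad \eta_2=(a,-1),\quad \xi=(-a,b/\beta),\quad M(x,y)=(y,-x).
$$
Then $\L=\{(ka,j)\mid k,j\in\Z,\ k\equiv j \bmod 2\}$, and the closure of $\X$ is
the rhombus $|x|+a|y-b/\beta|\le a$, of inradius $\rho=a/\sqrt{a^2+1}$.

Let us check (S). Every point of the plane is within $a/2$ of a line $x=ka$, and
on this line the lattice points have spacing $2$. Hence
$2r(\L)\le\sqrt{a^2+4}$. Since $(a^2+4)(a^2+1)<(a^2+5/2)^2$, we get
\begin{equation}\label{Cover}
2r(\L)<\frac{a^2+5/2}{\sqrt{a^2+1}}=2\beta\rho\le\beta w .
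\end{equation}
The set $A\X$ contains a disc of radius $\beta\rho>r(\L)$, so it meets every coset
of $\L$, and $T$ is onto. Therefore $T^{-n}(z)+\L$ contains a coset of $\L$, and
the inequality in (S) holds for {\it every} $z$ and {\it every} $n\ge0$.

Next we show that the origin is its own only preimage. The closure of $A\X$ is
given by
$$
F(x,y):=a|x-b|+|y|\le\frac{a^2}2+\frac54 .
$$
As $F(0,0)=a^2/2-1/2$, the origin is interior to $A\X$, and hence to $\X$. At any
other lattice point,
$$
F(ka,j)\ge
\begin{cases}
ab+2=a^2/2+3/2 & \text{if } k=0,\\
a^2-ab+1=a^2/2+3/2 & \text{if } k=1,\\
a^2>a^2/2+3/2 & \text{otherwise.}
\end{cases}
$$
Since $F$ is Lipschitz, there is a disc $D=B(0,\varepsilon)\subset\X$ such that
$D+d$ misses $A\X$ for all $d\in\L\setminus\{0\}$. If $T(z)\in D$, then
$Az\in D+\L$, which forces $Az\in D$. Thus $T^{-1}(D)\subset\beta^{-1}D$, and every
invariant probability measure $\mu$ satisfies
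$$
\mu(D)=\mu(T^{-1}(D))\le\mu(\beta^{-1}D).
$$
So $\mu$ vanishes on the annulus $\varepsilon/\beta<\|z\|<\varepsilon$. \qed

\begin{rem}\label{Where}
In this example $T^{-n}(0)+\L=\L$ for all $n$. The disc $B((b,0),b)$ lies in $A\X$
and misses $\L$. Its diameter exceeds $4$, while parallel lines of the tiling have
spacing $2\rho<2$, so it crosses two of them. This is the failure mentioned in
Remark \ref{Gap}. The example also contradicts the second assertion of
\cite[Theorem 1.6]{AC2}.
\end{rem}

\begin{rem}\label{Product}
For $m>2$, let $\beta\ge m+1$ be an integer, and take the product of $T$ with
multiplication by $\beta$ on $[0,2)^{m-2}$ modulo $(2\Z)^{m-2}$. The width is still
at least $2\rho$. The $n$-th preimages of a point, with their lattice translates,
contain a translate of $\L\times(2\beta^{-n}\Z)^{m-2}$, whose covering radius tends
to $r(\L)$. So (S) follows from (\ref{Cover}). An invariant probability measure of
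the product projects to one of $T$, and hence is not equivalent to $\lambda$.
\end{rem}

\section{Dissection of balls and cylinders by walls}

This section contains the two lemmas needed for Theorem \ref{Main}. A {\it wall of
type $i$} is a hyperplane $\xi+k\eta_i+u_i^{\perp}$ with $k\in\Z$. Two consecutive
walls of the same type enclose a translate of $\X$, so they are at least $w$
apart. A ball which meets no wall lies in a single tile $\X+d$ with $d\in\L$.

\begin{lem}\label{Sign}
A ball of radius $R\le w/2$ contains a ball of radius $R/(1+\sigma)$ which meets no
wall.
\end{lem}

\begin{proof}
The ball $B(x,R)$ meets at most one wall of each type. Choose walls
$H_1,\dots,H_m$, with $H_i$ of type $i$, which include all those it meets, and let
$p$ be their common point. Put $\rho=R/(1+\sigma)$. Among the points
$y=x+\rho\sum_i\varepsilon_iu_i$ with $\varepsilon_i=\pm1$, take one farthest from
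$p$. Reversing the $i$-th sign gives
$$
\|y-p-2\rho\varepsilon_iu_i\|^2\le\|y-p\|^2,
\quad\text{that is,}\quad
\varepsilon_i\langle y-p,u_i\rangle\ge\rho .
$$
So $B(y,\rho)$ misses every $H_i$. It lies in $B(x,R)$ because
$\|y-x\|\le\sigma\rho$.
\end{proof}

We write $U\sqsubset V$ if $\lambda(U\setminus V)=0$. A measurable set $E\subset\X$
is a {\it trap} if $\lambda(E)>0$ and $T(E)\sqsubset E$. Since $T$ is made of
finitely many similitudes, it sends measurable sets to measurable sets and null
sets to null sets. In particular a trap satisfies $T^n(E)\sqsubset E$ for all $n$.

\begin{lem}\label{Seed}
If $\beta>1+\sigma$, then $T$ has an ACIM, and for every trap $E$ there is a ball
$B\sqsubset E$.
\end{lem}

\begin{proof}
Let $K$ be a convex polytope of positive volume, with surface area $s(K)$ and
outer unit normal $\nu$. (For $m=1$, area is counting measure.) A chord of $K$ of
length $\ell$ in the direction $u_i$ meets at most $1+\ell/w$ walls of type $i$.
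Integrate this bound over the projection of $K$ to $u_i^\perp$, which has area
$\frac12\int_{\partial K}|\langle\nu,u_i\rangle|$. We find that the walls of type
$i$ have area at most
$$
\frac12\int_{\partial K}|\langle\nu,u_i\rangle|+\frac{\lambda(K)}{w}
$$
in the interior of $K$. When $K$ is cut along all walls, each cut is counted twice
in the surface area of the pieces. As $\sum_i|\langle\nu,u_i\rangle|\le\sigma$, the
pieces have total surface area at most
\begin{equation}\label{Cut}
(1+\sigma)s(K)+2m\lambda(K)/w .
\end{equation}

A {\it cylinder} of level $n$ is the set of points with prescribed digits
$d_1,\dots,d_n$. Let $\CC_n$ be the finite family of those of positive volume, with
$\CC_0=\{\X\}$, and put $s_n=\sum_{C\in\CC_n}s(C)$. Each $C\in\CC_n$ is a convex
polytope, up to part of its boundary, on which $AT^n$ is a similitude of ratio
$\beta^{n+1}$. This similitude takes the members of $\CC_{n+1}$ inside $C$ to the
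pieces of $K=AT^n(C)$. Scaling (\ref{Cut}) back and summing over $C$ gives
$$
s_{n+1}\le(1+\sigma)s_n+2m\beta^{n+1}\lambda(\X)/w .
$$
Since $\beta>1+\sigma$, there is a constant $c$ with
\begin{equation}\label{Area}
s_n\le c\beta^n\qquad(n\ge0).
\end{equation}
We shall combine this with the bound
\begin{equation}\label{Collar}
\lambda(\{x\in K\mid \operatorname{dist}(x,\partial K)\le t\})\le t\,s(K),
\end{equation}
which holds because each such $x$ lies in the inward prism of height $t$ over a
nearest facet.

{\it Existence.} The image of $\lambda|_\X$ under $T^n$ has density
$f_n=\beta^{-mn}\sum_{C\in\CC_n}1_{T^n(C)}$. By (\ref{Collar}) and (\ref{Area}),
$$
\|f_n(\cdot+v)-f_n\|_{L^1(\R^m)}\le 2\|v\|\,\beta^{-mn}\beta^{(m-1)n}s_n\le2c\|v\|
\qquad(v\in\R^m).
$$
The averages $g_N=\frac1N\sum_{n=0}^{N-1}f_n$ obey the same bound. The
Kolmogorov--Riesz criterion \cite{HH} says that a bounded family in $L^1(\R^m)$,
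supported in a fixed bounded set, is relatively compact if
$\|g(\cdot+v)-g\|_{L^1}\to0$ uniformly as $v\to0$. So a subsequence of $(g_N)$ has
an $L^1$ limit $h$. Pushing densities forward by $T$ is continuous in $L^1$ and
changes $g_N$ by $(f_N-f_0)/N$, which tends to $0$. Hence $h/\lambda(\X)$ is the
density of an ACIM.

{\it A ball in a trap.} Put $\delta=\lambda(E)/(2c)$. Let $G_n$ be the set of
$x\in E$ such that $B(x,\delta\beta^{-n})$ lies in one member of $\CC_n$. By
(\ref{Collar}) and (\ref{Area}), $\lambda(G_n)\ge\lambda(E)/2$. So $\limsup_n G_n$
has positive measure, and contains a Lebesgue density point $x$ of $E$. For the
infinitely many $n$ with $x\in G_n$, the map $T^n$ is a similitude from
$B(x,\delta\beta^{-n})$ onto $B(T^n(x),\delta)$. Since $T^n(E)\sqsubset E$, we have
$\lambda(B(T^n(x),\delta)\setminus E)\to0$ along these $n$. Any subsequential limit
$y$ of these centers satisfies $B(y,\delta)\sqsubset E$.
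\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}

Assume (S$'$). If $m=1$ and $\beta=2$, then $T$ is the map $x\mapsto\pm2x$ of the
circle $\R/\L$. Normalized Lebesgue measure is invariant and ergodic, and so it is
the only ACIM. In all other cases $\beta>1+\sigma$. Indeed $\sigma=1$ for $m=1$,
and $\sigma<m$ for $m\ge2$ because the $u_i$ are linearly independent.

We claim that every trap $E$ has full measure in $\X$. Call a ball $B$ {\it filled}
if $B\sqsubset E+\L$. We make two observations.

\begin{itemize}
\item[(a)] {\it If a filled ball of radius $\rho$ meets no wall, then there is a
filled ball of radius $\beta\rho$.}

Some lattice translate $B$ of the ball lies in $\X$. Then $B\sqsubset E$, and
$AB\sqsubset AE\subset T(E)+\L\sqsubset E+\L$.

\item[(b)] {\it If there is a filled ball $B$ of radius $R$, and almost every
$z\in\X$ satisfies $r(P_n(z))\le R$ for some $n$, then $\X\sqsubset E$.}

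Put $Y=\X\cap(\overline B+\L)$, so that $Y\sqsubset E$. For such $z$ and $n$, the
closed set $P_n(z)$ meets $\overline B$, and so $z\in T^k(Y)$ for some $k$. Hence
$\X\sqsubset\bigcup_{k\ge0}T^k(Y)\sqsubset E$.
\end{itemize}

Lemma \ref{Seed} supplies a filled ball. By Lemma \ref{Sign} and (a), a filled ball
of radius $R\le w/2$ yields one of radius $qR$, where $q=\beta/(1+\sigma)>1$.
Repeating this, we reach a radius of at least $w/2$. Shrink that ball to radius
$w/2$ and apply the step once more. The result is a filled ball of radius
$$
\frac{qw}{2}\ge\frac{\beta w}{2(m+1)},
$$
and the claim follows from (b) and (S$'$).

An ACIM exists by Lemma \ref{Seed}. Let $\mu$ be any ACIM, and let $E$ be the set
where its density is positive. From $\mu(T^{-1}(E))=\mu(E)=1$ we get
$E\sqsubset T^{-1}(E)$. So $E$ is a trap, and by the claim $\mu$ is equivalent to
$\lambda|_\X$. Also $\mu$ is ergodic, since a set $F=T^{-1}(F)$ of positive measure
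is a trap. Two equivalent ergodic probability measures coincide by the ergodic
theorem, so $\mu$ is unique.

Conversely, suppose that $\mu$ is the only ACIM and is equivalent to $\lambda|_\X$.
It is ergodic, for otherwise its normalized restriction to an invariant set would
be a second ACIM. For any ball $U\subset\X$, the forward invariant set
$\bigcup_{k\ge0}T^k(U)$ therefore has full measure. Letting $U$ run over the balls
with rational center and radius, we see that $\bigcup_{k\ge0}T^{-k}(z)$ is dense in
$\X$ for almost every $z$. For these $z$, compactness of $\overline\X$ gives
$r(P_n(z))\to0$, and (S$'$) follows. \qed

\section{Proof of Theorem \ref{Angle}}

Again $\beta>1+\sigma$, since $\sigma=\tau=1$ when $m=1$. We follow \S\ref{Proof},
changing only the way of avoiding the walls. Let $x\in\R^m$ and $0<\rho\le w/2$.
Parallel walls are at least $2\rho$ apart, so there is $t_i\in[-\rho,\rho]$ such
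that $x+t_iu_i$ has distance at least $\rho$ from all walls of type $i$. The point
$y=x+\sum_it_iv_i$ satisfies
$\langle y,u_i\rangle=\langle x+t_iu_i,u_i\rangle$ for every $i$, and
$\|y-x\|\le\tau\rho$ by convexity of the norm. Thus $B(y,\rho)$ meets no wall and
lies in $B(x,(1+\tau)\rho)$.

By (a), a filled ball of radius $R\le(1+\tau)w/2$ now yields one of radius
$\beta R/(1+\tau)$. As $\beta>1+\tau$, the same iteration gives a filled ball of
radius $\beta w/2$. Since $P_n(z)\supset T^{-n}(z)+\L$, property (S) and (b) show
that every trap has full measure. The conclusion follows as in \S\ref{Proof}. \qed

\begin{thebibliography}{99}

\bibitem{AC1}
S.~Akiyama and J.~Caalim, \emph{Rotational beta expansion: ergodicity and
soficness}, J. Math. Soc. Japan \textbf{69} (2017); arXiv:1502.01793.

\bibitem{AC2}
S.~Akiyama and J.~Caalim, \emph{Invariant measure of rotational beta expansion and
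Tarski's plank problem}, Discrete Comput. Geom. \textbf{57} (2017), 357--370;
arXiv:1509.04785.

\bibitem{ABV}
J.~F. Alves, C.~Bonatti and M.~Viana, \emph{SRB measures for partially hyperbolic
systems whose central direction is mostly expanding}, Invent. Math. \textbf{140}
(2000), 351--398.

\bibitem{BP}
E.~Bakaev and A.~Polyanskii, \emph{Optimal partial plank coverings},
arXiv:2607.27483.

\bibitem{Bang}
T.~Bang, \emph{A solution of the ``plank problem''}, Proc. Amer. Math. Soc.
\textbf{2} (1951), 990--993.

\bibitem{Chernov}
N.~Chernov, \emph{Statistical properties of piecewise smooth hyperbolic systems in
high dimensions}, Discrete Contin. Dynam. Systems \textbf{5} (1999), 425--448.

\bibitem{Eslami}
P.~Eslami, \emph{On piecewise expanding maps}, arXiv:1711.09245.

\bibitem{GB}
P.~G\'ora and A.~Boyarsky, \emph{Absolutely continuous invariant measures for
piecewise expanding $C^2$ transformations in $\R^N$}, Israel J. Math. \textbf{67}
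(1989), 272--286.

\bibitem{HH}
H.~Hanche-Olsen and H.~Holden, \emph{The Kolmogorov--Riesz compactness theorem},
Expo. Math. \textbf{28} (2010), 385--394.

\bibitem{LY}
A.~Lasota and J.~A. Yorke, \emph{On the existence of invariant measures for
piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973),
481--488.

\bibitem{LiYorke}
T.-Y. Li and J.~A. Yorke, \emph{Ergodic transformations from an interval into
itself}, Trans. Amer. Math. Soc. \textbf{235} (1978), 183--192.

\bibitem{Parry}
W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci.
Hungar. \textbf{11} (1960), 401--416.

\bibitem{Renyi}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties},
Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem{Saussol}
B.~Saussol, \emph{Absolutely continuous invariant measures for multidimensional
expanding maps}, Israel J. Math. \textbf{116} (2000), 223--248.

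\bibitem{Tsujii}
M.~Tsujii, \emph{Absolutely continuous invariant measures for expanding piecewise
linear maps}, Invent. Math. \textbf{143} (2001), 349--373.

\bibitem{Verreault}
W.~Verreault, \emph{Plank theorems and their applications: a survey},
arXiv:2203.05540.

\end{thebibliography}

\end{document}
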